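\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

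\begin{document}

\title{Local $\gamma$-vectors of Barycentric Subdivisions of Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juhnke-Kubitzke, Murai and Sieg showed that the barycentric subdivision of a CW-regular subdivision of a simplex has a nonnegative local $\gamma$-vector. We extend this theorem from the simplex to all convex polytopes, and to all relative local $\gamma$-vectors. The second extension answers a question of theirs. For each polytope we also determine all linear inequalities satisfied by the local $\gamma$-vectors of these subdivisions. The main step is a formula that expresses the local $h$-polynomial of the barycentric subdivision of a polytope through its $\cc\dd$-index.
\end{abstract}

\maketitle

\section{Introduction}

When a simplicial complex is subdivided, its $h$-vector changes by a sum of contributions, one from each face. These contributions are governed by the \emph{local $h$-vectors} of Stanley \cite{Sta92}. In the same paper, Stanley used the toric $g$-polynomial to define the local $h$-vector of a subdivision of an arbitrary convex polytope. In this generality, and in a \emph{relative} form that depends on a face of the subdivision, local $h$-vectors appear in the decomposition theorem for toric morphisms and in Ehrhart theory; see \cite{KS}.

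Local $h$-vectors are symmetric, so they can be encoded by \emph{local $\gamma$-vectors}. Athanasiadis \cite[Conjecture~5.4]{Ath12} conjectured that these are nonnegative for flag vertex-induced subdivisions of a simplex. Juhnke-Kubitzke, Murai and Sieg \cite[Theorem~1.3]{JMS} confirmed this for the barycentric subdivision $\sd(\Gamma)$ of any CW-regular subdivision $\Gamma$ of a simplex, and asked whether the relative local $\gamma$-vectors of $\sd(\Gamma)$ are nonnegative as well \cite[Question~4.10]{JMS}. Athanasiadis later extended their method to other triangulations of the simplex \cite{AthTheta}, and proved that the local $h$-polynomial of $\sd(\Gamma)$ is real-rooted if $\Gamma$ is a triangulation of the simplex \cite{AthUniform}.

Our main result answers the question on relative local $\gamma$-vectors and removes the assumption that the subdivided polytope is a simplex.

\begin{thm}\label{thm:main}
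Let $\Gamma$ be a CW-regular subdivision of a convex polytope $P$, and let $E$ be a face of $\sd(\Gamma)$. Then the relative local $\gamma$-vector $\xi_P(\sd(\Gamma),E)$ is nonnegative. In particular, the local $\gamma$-vector $\xi_P(\sd(\Gamma))$ is nonnegative.
\end{thm}

The second result shows that these local $\gamma$-vectors increase under refinement, and it determines all linear inequalities that they satisfy for a fixed $P$. Vectors are compared entrywise.

\begin{thm}\label{thm:hull}
Let $P$ be a convex polytope of dimension $d-1\geq 1$.
\begin{itemize}
\item[(1)] If $\Gamma$ is a CW-regular subdivision of $P$ and $\Gamma'$ is a CW-regular subdivision of $\Gamma$, then $\xi_P(\sd(\Gamma'))\geq\xi_P(\sd(\Gamma))$.
\item[(2)] As $\Gamma$ ranges over the CW-regular subdivisions of $P$, the closed convex hull of the vectors $\xi_P(\sd(\Gamma))$ is
\[
\xi_P(\sd(P))+\big\{(0,y_1,\ldots,y_{\lfloor d/2\rfloor}) \mid y_k\geq 0 \text{ for all } k\big\}.
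\]
\end{itemize}
\end{thm}

Following \cite{JMS}, we reduce Theorem~\ref{thm:main} to the case $\Gamma=P$ and $E=\emptyset$ by means of a convolution formula (Theorem~\ref{thm:convolution}) and a theorem of Ehrenborg and Karu \cite{EK}. For a simplex this finishes the proof, because the local $h$-polynomial of $\sd(P)$ is then a derangement polynomial. For a general polytope it is an alternating sum involving the toric $g$-polynomials of all quotients of $P$, and its $\gamma$-nonnegativity is the new point. We compute it from the $\cc\dd$-index of $P$ (Theorem~\ref{thm:formula}). The formula has terms of both signs, but they can be grouped into instances of Ehrenborg's lifted toric $g$-inequalities \cite{Ehr}, which rest on Karu's hard Lefschetz theorem \cite{KarHL}. Some such input is needed, since Theorem~\ref{thm:main} fails if $P$ is replaced by an arbitrary closed regular cell (Example~\ref{ex:fail}). As a further application, we show that the local $h^*$-polynomial of the dilate $sP$ is $\gamma$-nonnegative for every lattice polytope $P$ and every integer $s>\dim P$ (Corollary~\ref{cor:ehrhart}).

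We do not settle the conjecture of Athanasiadis. Its best known consequence, Gal's conjecture, was recently proved by Choi \cite{Choi}. That theorem does not directly give the local statement, as a local $\gamma$-vector is an alternating sum of $\gamma$-vectors of spheres, and we do not use it.

Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:derangement} treats the barycentric subdivision of a polytope. Section~\ref{sec:bary} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:hull} and the application to lattice polytopes.

\section{Preliminaries}\label{sec:prelim}

All complexes and posets are finite, and homology is taken over $\RR$.

\subsection{Simplicial complexes and $\gamma$-nonnegativity}
The \emph{$h$-polynomial} of an $(n-1)$-dimensional simplicial complex $\Delta$ is
\[
h(\Delta,x)=\sum_{D\in\Delta}x^{|D|}(1-x)^{n-|D|}.
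\]
It is multiplicative under joins, and hence unchanged by coning. We put
\[
\theta(\Delta,x)=
\begin{cases}
h(\Delta,x) & \text{if $\Delta$ is a homology sphere,}\\
h(\Delta,x)-h(\partial\Delta,x) & \text{if $\Delta$ is a homology ball,}
\end{cases}
\]
where $\{\emptyset\}$ counts as a sphere. The link of a face of a homology sphere, or of an interior face of a homology ball, is a homology sphere. The link of a boundary face $E$ of a homology ball $\Delta$ is a homology ball with boundary $\link_{\partial\Delta}(E)$.

A polynomial is \emph{$\gamma$-nonnegative with center $n/2$} if it is a nonnegative linear combination of the polynomials $x^k(1+x)^{n-2k}$ with $0\leq k\leq n/2$. This property is preserved by products, and the centers add.

We write $\OO(Q)$ for the order complex of a poset $Q$.

\begin{thm}[Karu \cite{KarCD}, Ehrenborg--Karu {\cite[Theorem~2.5]{EK}}]\label{thm:EK}
Let $Q$ be a poset with $\dim\OO(Q)=n-1$. Suppose that $\OO(Q)$ is a homology sphere, or a homology ball whose boundary is $\OO(Q')$ for an order ideal $Q'$ of $Q$. Then $\theta(\OO(Q),x)$ is $\gamma$-nonnegative with center $n/2$.
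\end{thm}

The cited papers prove that the $\cc\dd$-index of $Q$ has nonnegative coefficients. Substituting $\cc=1+x$ and $\dd=2x$ turns this index into $\theta(\OO(Q),x)$; see the proof of \cite[Theorem~4.6]{JMS}.

\subsection{Polytopes and Eulerian posets}
The faces of a polytope $P$, including $\emptyset$ and $P$, form an Eulerian poset with rank function $\rho(F)=\dim F+1$. Its intervals of positive rank and their duals are again face posets of polytopes.

Let $B$ be an Eulerian poset of rank $n$, with rank function $\rho$ and dual poset $B^*$. The \emph{toric $g$-polynomial} $g(B,x)$ equals $1$ if $n=0$. For $n\geq1$ it is the unique polynomial of degree less than $n/2$ with
\[
x^ng(B,1/x)=\sum_{b\in B}g([\hat0,b],x)\,(x-1)^{n-\rho(b)}.
\]

\begin{thm}[Karu \cite{KarHL}]\label{thm:toric}
If $B$ is the face poset of a convex polytope, then $g(B,x)$ has nonnegative coefficients.
\end{thm}

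We also set $H(B,x)=h(\OO(B\setminus\{\hat0,\hat1\}),x)$, so that $H(B,x)=1$ for $n\leq 1$.

\subsection{CW-regular subdivisions and local $h$-vectors}
We identify a regular CW-complex with its face poset, which includes the empty cell, and write $\rho(F)=\dim F+1$. A polytope is regarded as the complex of all its faces.

A \emph{CW-regular subdivision} of a regular CW-complex $\Sigma$ is a regular CW-complex $\Gamma$ together with a \emph{carrier map} $\sigma\colon\Gamma\to\Sigma$. We require that $\sigma^{-1}(\emptyset)=\{\emptyset\}$ and that, for each nonempty $F\in\Sigma$, the set
\[
\Gamma_F=\{\tau\in\Gamma\mid\sigma(\tau)\leq F\}
\]
is a subcomplex homeomorphic to a ball of dimension $\dim F$, whose interior cells are those in $\sigma^{-1}(F)$. Subdivisions can be composed. If $\Gamma$ is a simplicial complex, we call it a \emph{simplicial subdivision}. The \emph{barycentric subdivision} $\sd(\Gamma)=\OO(\Gamma\setminus\{\emptyset\})$ is a simplicial subdivision of $\Sigma$, in which a chain has the same carrier as its largest element. Thus $\sd(\Gamma)_F=\sd(\Gamma_F)$.

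\begin{dfn}[\cite{Sta92,Ath12,KS}]
Let $\Delta$ be a simplicial subdivision of a $(d-1)$-dimensional polytope $P$, and let $E\in\Delta$. The \emph{relative local $h$-polynomial} of $\Delta$ at $E$ is
\begin{equation}\label{eq:local}
\ell_P(\Delta,E,x)=\sum_{\sigma(E)\leq G\leq P}(-1)^{d-\rho(G)}\,h(\link_{\Delta_G}(E),x)\,g([G,P]^*,x).
\end{equation}
It is symmetric with center $(d-|E|)/2$. The \emph{relative local $\gamma$-vector} $\xi_P(\Delta,E)=(\xi_0,\xi_1,\ldots)$ is defined by
\[
\ell_P(\Delta,E,x)=\sum_{0\leq 2k\leq d-|E|}\xi_k\,x^k(1+x)^{d-|E|-2k}.
\]
For $E=\emptyset$ we obtain the \emph{local $h$-polynomial} $\ell_P(\Delta,x)$ and the \emph{local $\gamma$-vector} $\xi_P(\Delta)$.
\end{dfn}

If $P$ is a simplex, then every $g$-polynomial in \eqref{eq:local} equals $1$, and these are the invariants considered in \cite{JMS}.

\subsection{The $\cc\dd$-index}
Let $\cc$ and $\dd$ be noncommuting variables of degrees $1$ and $2$. We call the monomials of $\ZZ\langle\cc,\dd\rangle$ \emph{words}, and we write $\langle\,\cdot\mid\cdot\,\rangle$ for the bilinear form for which the words are orthonormal. The flag numbers of an Eulerian poset $B$ of rank $n\geq1$ are encoded by its \emph{$\cc\dd$-index} $\Psi_B\in\ZZ\langle\cc,\dd\rangle$, which is homogeneous of degree $n-1$ \cite{BK}. We have
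\[
H(B,x)=\sH(\Psi_B),
\]
where $\sH\colon\ZZ\langle\cc,\dd\rangle\to\ZZ[x]$ is the ring homomorphism with $\sH(\cc)=1+x$ and $\sH(\dd)=2x$. The index $\Psi_{B^*}$ is obtained from $\Psi_B$ by reversing all words.

Define a linear map $\nabla$ from $\ZZ\langle\cc,\dd\rangle$ to its tensor square by $\nabla(1)=0$ and
\begin{equation}\label{eq:nabla}
\begin{aligned}
\nabla(\cc w)&=2\otimes w+(\cc\otimes1)\nabla(w),\\
\nabla(\dd w)&=\cc\otimes w+1\otimes\cc w+(\dd\otimes1)\nabla(w).
\end{aligned}
\end{equation}
Ehrenborg and Readdy \cite{ER} showed that
\begin{equation}\label{eq:coproduct}
\nabla(\Psi_B)=\sum_{\hat0<b<\hat1}\Psi_{[\hat0,b]}\otimes\Psi_{[b,\hat1]}.
\end{equation}

Let $C_i=\frac1{i+1}\binom{2i}{i}$ be the $i$th Catalan number. For a word $w$ put
\[
t(w)=
\begin{cases}
\prod_{r=0}^s(-1)^{i_r}C_{i_r} & \text{if } w=\cc^{2i_0}\,\dd\,\cc^{2i_1}\cdots\dd\,\cc^{2i_s},\\
0 & \text{otherwise.}
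\end{cases}
\]
In particular, $t$ vanishes on words of odd degree. Define linear maps $\sT,\sG\colon\ZZ\langle\cc,\dd\rangle\to\ZZ[x]$ by $\sT(w)=t(w)\,x^{(\deg w)/2}$ and
\[
\sG(\cc^kv)=q_k(x)\,\sT(v),\qquad
q_k(x)=\sum_{0\leq i\leq k/2}(-1)^i\left[\binom ki-\binom k{i-1}\right]x^i,
\]
where $v$ is a word, possibly empty, that does not begin with $\cc$. The next result is the formula of Bayer and Ehrenborg, written for the dual poset.

\begin{thm}[Bayer--Ehrenborg {\cite[Section~4]{BE}}]\label{thm:BE}
For every Eulerian poset $B$ of positive rank, $g(B^*,x)=\sG(\Psi_B)$.
\end{thm}

Finally, we need the following one-sided case of Ehrenborg's lifting theorem.

\begin{thm}[Ehrenborg {\cite[Theorem~3.1]{Ehr}}]\label{thm:lift}
Let $f\in\ZZ\langle\cc,\dd\rangle$ satisfy $\langle f\mid\Psi_P\rangle\geq0$ for all convex polytopes $P$. If $u$ is a word that does not end in $\cc$, then $\langle uf\mid\Psi_P\rangle\geq0$ for all convex polytopes $P$.
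\end{thm}

\section{Derangement polynomials of polytopes}\label{sec:derangement}

This section proves Theorem~\ref{thm:main} in the case $\Gamma=P$ and $E=\emptyset$. We define the \emph{derangement polynomial} of an Eulerian poset $B$ of rank $n$ by
\begin{equation}\label{eq:der}
\df(B,x)=\sum_{b\in B}(-1)^{n-\rho(b)}\,H([\hat0,b],x)\,g([b,\hat1]^*,x).
\end{equation}
It equals $1$ if $n=0$. The barycentric subdivision of a nonempty face $G$ of a polytope $P$ is a cone over that of $\partial G$, so its $h$-polynomial is $H([\emptyset,G],x)$. Hence
\[
\df(P,x)=\ell_P(\sd(P),x).
\]
For a simplex this is the classical derangement polynomial \cite[Proposition~2.4]{Sta92}.

For $m\geq0$ let $\bt_m=\sum_{\deg v=2m}t(v)\,v$. For example,
\[
\bt_0=1,\qquad \bt_1=\dd-\cc^2,\qquad \bt_2=\dd^2-\dd\cc^2-\cc^2\dd+2\cc^4.
\]
We write $\delta(u)$ for the number of letters $\dd$ in a word $u$.

\begin{thm}\label{thm:formula}
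Let $B$ be an Eulerian poset of rank $n\geq1$. Then
\[
\df(B,x)=\sum_{1\leq k\leq n/2}\xi_k(B)\,x^k(1+x)^{n-2k},
\qquad
\xi_k(B)=\sum_{u,m}2^{\delta(u)}\,\langle u\,\cc\,\bt_m\mid\Psi_B\rangle,
\]
where the last sum is over all words $u$ and integers $m\geq0$ with $\deg u+2m=n-2$ and $\delta(u)+m=k-1$.
\end{thm}

We first record how $\sG$ depends on the first letter of a word.

\begin{lem}\label{lem:rec}
For every word $w$,
\[
\sG(\cc w)=(1-x)\,\sG(w)+x\,\sT(w)
\qquad\text{and}\qquad
\sG(\dd w)=x\,\sT(w).
\]
\end{lem}

\begin{proof}
The second identity holds since $\sG(\dd w)=\sT(\dd w)$ and $t(\dd w)=t(w)$. For the first, Pascal's rule shows that $q_{k+1}(x)$ and $(1-x)q_k(x)$ agree in degrees up to $(k+1)/2$. If $k$ is odd, neither polynomial has further terms. If $k$ is even, the leading term of $q_k(x)$ is $\sT(\cc^k)$. In both cases,
\[
q_{k+1}(x)=(1-x)\,q_k(x)+x\,\sT(\cc^k).
\]
Now write $w=\cc^kv$, where $v$ does not begin with $\cc$. Multiply the last equation by $\sT(v)$ and use $\sT(\cc^k)\sT(v)=\sT(w)$.
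\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Define a linear map $\sK$ by $\sK(w)=(-1)^{\deg w+1}\sG(w)$ for words $w$. Let $\sM(w)$ be the image of $\nabla(w)$ under the linear map $u\otimes v\mapsto\sH(u)\sK(v)$, and put $\sL=\sH+\sK+\sM$. In \eqref{eq:der}, the term $b=\hat1$ is $\sH(\Psi_B)$. By Theorem~\ref{thm:BE} and \eqref{eq:coproduct}, the term $b=\hat0$ is $\sK(\Psi_B)$ and the remaining terms add up to $\sM(\Psi_B)$. Thus
\[
\df(B,x)=\sL(\Psi_B).
\]

We compute $\sL$ on words. By \eqref{eq:nabla},
\begin{align*}
\sM(\cc w)&=2\,\sK(w)+(1+x)\,\sM(w),\\
\sM(\dd w)&=(1+x)\,\sK(w)+\sK(\cc w)+2x\,\sM(w).
\end{align*}
Substituting $\sM=\sL-\sH-\sK$ and using that $\sH$ is multiplicative gives
\begin{align*}
\sL(\cc w)&=(1+x)\,\sL(w)+\sK(\cc w)+(1-x)\,\sK(w),\\
\sL(\dd w)&=2x\,\sL(w)+\sK(\cc w)+(1-x)\,\sK(w)+\sK(\dd w).
\end{align*}
Since $\sT$ vanishes on words of odd degree, Lemma~\ref{lem:rec} yields
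\[
\sK(\cc w)+(1-x)\,\sK(w)=x\,\sT(w)=-\sK(\dd w).
\]
Therefore
\[
\sL(\cc w)=(1+x)\,\sL(w)+x\,\sT(w),\qquad \sL(\dd w)=2x\,\sL(w).
\]
As $\sL(1)=0$, induction on the length of $w$ shows that
\[
\sL(w)=x\sum_{w=u\cc v}\sH(u)\,\sT(v),
\]
where the sum has one term for each occurrence of $\cc$ in $w$. Let $\deg w=n-1$. A term can be nonzero only if $\deg v=2m$ is even, and then it equals $2^{\delta(u)}\,t(v)\,x^k(1+x)^{n-2k}$ with $k=\delta(u)+m+1$. Multiplying by $\langle w\mid\Psi_B\rangle$ and summing over $w$ completes the proof.
\end{proof}

The lifting theorem cannot be applied to $\bt_m$ with the prefix $u\cc$, because this prefix ends in $\cc$. The next lemma absorbs the offending letters. Up to duality, it is the device by which Ehrenborg lifts the toric $g$-inequalities in \cite[Section~4]{Ehr}; we include a short proof.

\begin{lem}\label{lem:absorb}
Let $j,m\geq0$ and let $B$ be an Eulerian poset of rank $2m+j+1$. Then $\langle\cc^j\bt_m\mid\Psi_B\rangle$ is the coefficient of $x^m$ in the power series $g(B^*,x)/(1-x)^j$.
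\end{lem}

\begin{proof}
For a word $w$ of degree $2m+j$, let $\varphi_j(w)$ be the coefficient of $x^m$ in $\sG(w)/(1-x)^j$. By Theorem~\ref{thm:BE}, it suffices to show that $\varphi_j(w)=\langle\cc^j\bt_m\mid w\rangle$. For $j=0$ this says that the coefficient of $x^m$ in $\sG(w)$ is $t(w)$, which follows from the definitions.

Let $j\geq1$, and let $w'$ be obtained from $w$ by deleting its first letter. Since $\deg w'\geq 2m-1$, the monomial $x\,\sT(w')$ is zero or has degree larger than $m$. By Lemma~\ref{lem:rec}, we get $\varphi_j(w)=\varphi_{j-1}(w')$ if $w=\cc w'$, and $\varphi_j(w)=0$ if $w=\dd w'$. The claim follows by induction on $j$.
\end{proof}

\begin{cor}\label{cor:der}
If $B$ is an interval of rank $n$ in the face poset of a convex polytope, then $\df(B,x)$ is $\gamma$-nonnegative with center $n/2$.
\end{cor}

\begin{proof}
We may assume that $n\geq1$, so that $B$ is itself the face poset of a polytope. By Lemma~\ref{lem:absorb} and Theorem~\ref{thm:toric}, applied to the dual polytope, we have $\langle\cc^j\bt_m\mid\Psi_P\rangle\geq0$ for all $j,m$ and all polytopes $P$. Given a word $u$, write $u\cc=u'\cc^j$, where $u'$ does not end in $\cc$. Theorem~\ref{thm:lift}, with $f=\cc^j\bt_m$ and prefix $u'$, gives $\langle u\cc\bt_m\mid\Psi_B\rangle\geq0$. Now apply Theorem~\ref{thm:formula}.
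\end{proof}

\begin{exmp}
We evaluate Theorem~\ref{thm:formula} in two cases.
\begin{itemize}
\item[(1)] A $3$-polytope $P$ with $f_0$ vertices and $f_2$ facets has $\Psi_P=\cc^3+(f_0-2)\dd\cc+(f_2-2)\cc\dd$. Hence $\xi_1(P)=1$ and
\[
\xi_2(P)=\langle2\dd\cc+\cc\bt_1\mid\Psi_P\rangle=2f_0+f_2-7.
\]
This gives $\df(P,x)=x+7x^2+x^3$ for the tetrahedron and $\df(P,x)=x+17x^2+x^3$ for the cube.
\item[(2)] The $5$-simplex has $\cc\dd$-index
\[
\Psi=\cc^5+4\dd\cc^3+9\cc\dd\cc^2+9\cc^2\dd\cc+4\cc^3\dd+12\dd^2\cc+10\dd\cc\dd+12\cc\dd^2.
\]
We find $\xi_3=\langle4\dd^2\cc+2\dd\cc\bt_1+\cc\bt_2\mid\Psi\rangle=48+12+1=61$. This is the top $\gamma$-coefficient of the derangement polynomial $x+51x^2+161x^3+51x^4+x^5$, as it should be.
\end{itemize}
\end{exmp}

\begin{exmp}\label{ex:fail}
Call a closed regular cell \emph{hemispherical} if it has exactly two faces of each smaller nonnegative dimension. The face poset $B$ of an $(n-1)$-dimensional hemispherical cell has $\Psi_B=\cc^{n-1}$. Theorem~\ref{thm:formula} gives
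\[
\xi_k(B)=(-1)^{k-1}C_{k-1}\qquad\text{for }1\leq k\leq n/2.
\]
Thus, in every dimension at least three, Theorem~\ref{thm:main} does not extend from polytopes to arbitrary closed regular cells.
\end{exmp}

\section{Local $\gamma$-vectors of barycentric subdivisions}\label{sec:bary}

In this section we pass from $\sd(P)$ to general subdivisions and prove Theorems~\ref{thm:main} and~\ref{thm:hull}. We start with a formal identity, which will be applied both to faces and to lattice points.

\begin{lem}\label{lem:formal}
Let $\Sigma$ be a pure regular CW-complex of dimension $n-1$, and let a polynomial $p_F$ be given for each $F\in\Sigma$. For $G\in\Sigma$ put
\[
a_G=\sum_{F<G}p_F\,(1-x)^{\rho(G)-\rho(F)-1}
\qquad\text{and}\qquad
\theta_G=p_G-x\,a_G.
\]
Then
\begin{equation}\label{eq:formal}
\sum_{G\in\Sigma}p_G\,(1-x)^{n-\rho(G)}=\sum_{F\in\Sigma}\theta_F\;h(\OO(\Sigma_{>F}),x).
\end{equation}
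\end{lem}

\begin{proof}
We use induction on $n$; the case $n=0$ is trivial. For a nonempty cell $G$, the induction hypothesis for the complex $\partial G$ says that $a_G=\sum_{F<G}\theta_F\,H([F,G],x)$. This also holds for $G=\emptyset$, where both sides vanish. Hence
\[
p_G=\theta_G+x\sum_{F<G}\theta_F\,H([F,G],x).
\]
After this substitution, the coefficient of $\theta_F$ on the left-hand side of \eqref{eq:formal} is
\[
(1-x)^{n-\rho(F)}+\sum_{G>F}x\,H([F,G],x)\,(1-x)^{n-\rho(G)}.
\]
The complex $\OO(\Sigma_{>F})$ has dimension $n-\rho(F)-1$. The first term above is the contribution of the empty chain to its $h$-polynomial, and the term of $G$ is the contribution of the chains with largest element $G$.
\end{proof}

\begin{cor}\label{cor:locality}
Let $\Delta$ be a simplicial subdivision of a pure regular CW-complex $\Sigma$, and let $E\in\Delta$. Then
\[
h(\link_\Delta(E),x)=\sum_{F\geq\sigma(E)}\theta(\link_{\Delta_F}(E),x)\;h(\OO(\Sigma_{>F}),x).
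\]
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:formal} to
\[
p_F=\sum_{D\in\link_\Delta(E),\ \sigma(D\cup E)=F}x^{|D|}(1-x)^{\rho(F)-|E|-|D|}.
\]
The left-hand side of \eqref{eq:formal} is then $h(\link_\Delta(E),x)$, and $\theta_F=0$ unless $F\geq\sigma(E)$. For $F\geq\sigma(E)$ let $\Lambda_F=\link_{\Delta_F}(E)$. We have $h(\Lambda_F,x)=p_F+(1-x)a_F$, so $\theta_F=h(\Lambda_F,x)-a_F$. If $F=\sigma(E)$, then $\Lambda_F$ is a homology sphere and $a_F=0$. If $F>\sigma(E)$, then $\Lambda_F$ is a homology ball and $a_F=h(\partial\Lambda_F,x)$. In both cases $\theta_F=\theta(\Lambda_F,x)$.
\end{proof}

For simplicial $\Sigma$ and $E=\emptyset$, Corollary~\ref{cor:locality} is due to Athanasiadis \cite[Theorem~3.4]{AthTheta}. It is an $h$-polynomial counterpart of the decomposition theorem of \cite{EK}. The next formula extends \cite[Theorem~4.4]{JMS}, which is the case of a simplex and $E=\emptyset$.

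\begin{thm}\label{thm:convolution}
Let $\Delta$ be a simplicial subdivision of a polytope $P$, and let $E\in\Delta$. Then
\[
\ell_P(\Delta,E,x)=\sum_{\sigma(E)\leq F\leq P}\theta(\link_{\Delta_F}(E),x)\;\df([F,P],x).
\]
\end{thm}

\begin{proof}
Let $G\geq\sigma(E)$ be a face of $P$, and let $\Sigma$ be the complex of faces of $G$. Then $\OO(\Sigma_{>F})$ is a cone with apex $G$ if $F<G$, and it is $\{\emptyset\}$ if $F=G$. Its $h$-polynomial is therefore $H([F,G],x)$, and Corollary~\ref{cor:locality} gives
\[
h(\link_{\Delta_G}(E),x)=\sum_{\sigma(E)\leq F\leq G}\theta(\link_{\Delta_F}(E),x)\,H([F,G],x).
\]
Insert this into \eqref{eq:local}, exchange the two sums and use \eqref{eq:der}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:convolution} and Corollary~\ref{cor:der}, it suffices to show that for each face $F\geq\sigma(E)$ the polynomial $\theta(\link_{\sd(\Gamma_F)}(E),x)$ is $\gamma$-nonnegative with center $(\rho(F)-|E|)/2$.

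Write $E=\{\tau_1<\cdots<\tau_e\}$ and put $\tau_0=\emptyset$. Let $Q$ and $Q'$ be the sets of cells strictly above $\tau_e$ in $\Gamma_F$ and in its boundary, respectively. Then $Q'$ is an order ideal of $Q$, and
\[
\link_{\sd(\Gamma_F)}(E)=S_1*\cdots*S_e*\OO(Q),
\]
where $S_i$ is the order complex of the open interval $(\tau_{i-1},\tau_i)$. Each $S_i$ is the link of a face in the sphere $\sd(\partial\tau_i)$, and hence a homology sphere.

The complex $\OO(Q)$ is the link in $\sd(\Gamma_F)$ of a maximal chain of nonempty faces of $\tau_e$. This chain has carrier $\sigma(E)$. So $\OO(Q)$ is a homology sphere if $F=\sigma(E)$, and a homology ball with boundary $\OO(Q')$ otherwise. In the latter case, the boundary of $\link_{\sd(\Gamma_F)}(E)$ is $S_1*\cdots*S_e*\OO(Q')$. In either case,
\[
\theta(\link_{\sd(\Gamma_F)}(E),x)=h(S_1,x)\cdots h(S_e,x)\,\theta(\OO(Q),x).
\]
By Theorem~\ref{thm:EK}, every factor is $\gamma$-nonnegative, and the centers add up to $(\rho(F)-e)/2$.
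\end{proof}

\begin{rem}
Theorem~\ref{thm:main} cannot be strengthened to real-rootedness. If $\Gamma=P$ and $E=\{P\}$, then $\ell_P(\sd(\Gamma),E,x)=h(\sd(\partial P),x)$. Faustini, Ferroni and Piazza \cite{FFP} showed that this polynomial need not be real-rooted.
\end{rem}

We turn to Theorem~\ref{thm:hull}. Part (1) uses the relative case of Theorem~\ref{thm:main}; for triangulations of a simplex, compare \cite[Corollary~4.4]{AthTheta}. The construction for part (2) adapts the joins of polygons with which Stanley \cite{Sta94} showed that no linear inequalities beyond nonnegativity hold for $\cc\dd$-indices of regular CW-spheres.

\begin{proof}[Proof of Theorem~\ref{thm:hull}]
(1) For each $\tau\in\Gamma$ choose a maximal chain $E_\tau$ of nonempty faces of $\tau$. Then $|E_\tau|=\rho(\tau)$, and $\OO((\Gamma_G)_{>\tau})$ is the link of $E_\tau$ in $\sd(\Gamma_G)$ for every face $G\geq\sigma(\tau)$ of $P$. Corollary~\ref{cor:locality}, with $\Sigma=\Gamma_G$ and $E=\emptyset$, gives
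\[
h(\sd(\Gamma'_G),x)=\sum_{\tau\in\Gamma_G}\theta(\sd(\Gamma'_\tau),x)\;h(\link_{\sd(\Gamma_G)}(E_\tau),x).
\]
By \eqref{eq:local}, it follows that
\[
\ell_P(\sd(\Gamma'),x)=\sum_{\tau\in\Gamma}\theta(\sd(\Gamma'_\tau),x)\;\ell_P(\sd(\Gamma),E_\tau,x).
\]
The term $\tau=\emptyset$ is $\ell_P(\sd(\Gamma),x)$. All other terms are $\gamma$-nonnegative with center $d/2$, by Theorems~\ref{thm:EK} and~\ref{thm:main}.

(2) Since the face poset of $P$ is Eulerian, \eqref{eq:local} gives $\ell_P(\sd(\Gamma),0)=0$. Together with (1), this shows that every $\xi_P(\sd(\Gamma))$ lies in the displayed set. For the reverse inclusion, fix $1\leq k\leq d/2$. We will construct CW-regular subdivisions $\Gamma^N$ of $P$ such that, coefficientwise as $N\to\infty$,
\begin{equation}\label{eq:asymptotic}
\ell_P(\sd(\Gamma^N),x)=(2N)^k\,x^k(1+x)^{d-2k}+O(N^{k-1}).
\end{equation}
The closed convex hull then contains the ray from $\xi_P(\sd(P))$ in the $k$th coordinate direction. As $k$ is arbitrary, this proves (2).

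First we subdivide $P$ so as to create a hemispherical maximal cell. Choose faces $F_1\subset\cdots\subset F_{d-1}=P$ with $\dim F_i=i$, and a point $z_i$ in the relative interior of $F_i$ for $i\geq2$. Define simplices $\beta_1=F_1$ and $\beta_i=\conv(\beta_{i-1}\cup\{z_i\})$. For $2\leq i\leq d-1$, split the relative interior of $F_i$ into three open cells: the relative interior of $\beta_i$, the $(i-1)$-cell $\partial\beta_i\setminus\beta_{i-1}$, and the rest. The closure of the rest is a cone with apex $z_i$ over the closure of $\partial F_i\setminus\beta_{i-1}$, and hence a ball. We obtain a CW-regular subdivision of $P$ in which the closed cell $\beta=\beta_{d-1}$ is hemispherical.

Now select one face of the cell $\beta$ in each of the $k$ dimensions $d-1,d-3,\ldots,d-2k+1$. A selected cell of dimension $i$ can be identified with a hemisphere of the $i$-sphere. Cut it into $N+1$ lunes by $N$ meridians. Here a meridian is an $(i-1)$-cell whose boundary is the $(i-2)$-skeleton of $\beta$; for $i=1$ it is a point. Let $\Gamma^N$ be the resulting subdivision of $P$.

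A chain of $\Gamma^N$ can meet a selected cell in $O(N)$ ways. Hence only $O(N^{k-1})$ chains miss one of the selected cells or use the first or last lune of one. Every other chain meets each selected cell in a meridian, in one of the remaining lunes, or in an incident pair of these. For each selected cell there are $2N+O(1)$ choices of a single element and $2N+O(1)$ choices of a pair, and the $k$ choices are independent. The rest of such a chain is an arbitrary chain of nonempty faces of $\beta$ of dimension less than $d-2k$. Therefore
\[
h(\sd(\Gamma^N),x)=\big(2Nx(1-x)+2Nx^2\big)^k\big((1-x)+2x\big)^{d-2k}+O(N^{k-1}).
\]
The restrictions to proper faces of $P$ miss the interior of $\beta$, so they contribute only $O(N^{k-1})$ to \eqref{eq:local}. This proves \eqref{eq:asymptotic}.
\end{proof}

Corollary~\ref{cor:der} also applies to lattice polytopes. The \emph{$h^*$-polynomial} of a lattice polytope $F\subset\RR^r$ is defined by
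\[
1+\sum_{m\geq1}|mF\cap\ZZ^r|\,x^m=\frac{h^*(F,x)}{(1-x)^{\rho(F)}}.
\]
The \emph{local $h^*$-polynomial} \cite{Sta92,KS} of a $(d-1)$-dimensional lattice polytope $P$ is
\[
\ell^*(P,x)=\sum_{G\leq P}(-1)^{d-\rho(G)}\,h^*(G,x)\,g([G,P]^*,x).
\]
For $\dim F=n\geq1$, there is a unique decomposition $h^*(F,x)=a(x)+x\,b(x)$ with $a$ symmetric about $n/2$ and $b$ symmetric about $(n-1)/2$. Jochemko \cite{Joc} proved that $a$ and $b$ are real-rooted and have nonnegative coefficients whenever $F$ is the $s$th dilate of a lattice polytope and $s\geq n+1$. In that case they are $\gamma$-nonnegative.

\begin{cor}\label{cor:ehrhart}
Let $P$ be a $(d-1)$-dimensional lattice polytope and let $s\geq d$ be an integer. Then $\ell^*(sP,x)$ is $\gamma$-nonnegative with center $d/2$.
\end{cor}

\begin{proof}
For each face $F$ of $sP$ put $p_F=x^{\rho(F)}h^*(F,1/x)$, so that $p_\emptyset=1$. For $F\neq\emptyset$, Ehrhart reciprocity says that $p_F/(1-x)^{\rho(F)}$ counts the lattice points in the relative interiors of the dilates of $F$. Hence
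\[
h^*(G,x)=\sum_{F\leq G}p_F\,(1-x)^{\rho(G)-\rho(F)}.
\]
Applying Lemma~\ref{lem:formal} to each face $G$, as in the proof of Theorem~\ref{thm:convolution}, we obtain
\[
\ell^*(sP,x)=\sum_{F\leq sP}\theta_F\;\df([F,sP],x).
\]
Here $\theta_\emptyset=1$, and $\theta_F=0$ if $F$ is a vertex. For the other faces,
\[
a_F=\frac{h^*(F,x)-p_F}{1-x}
\qquad\text{and}\qquad
\theta_F=\frac{p_F-x\,h^*(F,x)}{1-x}.
\]
These two polynomials add up to $h^*(F,x)$ and are symmetric about $(\rho(F)-1)/2$ and $\rho(F)/2$, respectively. So $\theta_F=x\,b(x)$ in the decomposition above, and $\theta_F$ is $\gamma$-nonnegative with center $\rho(F)/2$. The claim follows from Corollary~\ref{cor:der}.
\end{proof}

We end with two questions. By Theorem~\ref{thm:hull}, the vector $\xi_P(\sd(P))$ is the best possible lower bound for a fixed polytope $P$. We do not know its minimum over all $P$.

\begin{ques}
Is every entry of $\xi_P(\sd(P))$ minimized by the simplex among the polytopes of a given dimension?
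\end{ques}

Convexity entered the proof of Theorem~\ref{thm:main} only through Corollary~\ref{cor:der}, and the counterexamples in Example~\ref{ex:fail} are not lattices.

\begin{ques}
Is $\df(B,x)$ $\gamma$-nonnegative for every Gorenstein* lattice $B$?
\end{ques}

\end{document}
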